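\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.1cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{lagrange}{Lagrange's theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gmK}{\mathbb{G}_{m,K}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Models of $\Z/p^2\Z$]{An elementary classification of the models of
$\Z/p^2\Z$ over a discrete valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

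\begin{abstract}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue
characteristic $p$. Tossici classified the finite flat models of $\mu_{p^2,K}$,
hence those of $(\Z/p^2\Z)_K$ when $K$ contains a primitive $p^2$-th root of
unity. He also showed that each of them is the kernel of an isogeny of smooth
group schemes which extends the Kummer isogeny. We give a short proof of these
results, for every $R$ and every $p$. It rests on Lagrange's theorem over the
residue field and on one congruence for the truncated exponential.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.}
Throughout, $R$ is a discrete valuation ring with fraction field $K$,
uniformizer $\pi$, normalized valuation $v$ and residue field $k$ of
characteristic $p>0$. We allow $p=2$, and we allow $K$ to have characteristic
$p$, in which case $v(p)=\infty$. A \emph{model} of a finite $K$-group scheme is
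a finite flat $R$-group scheme with that generic fiber, up to isomorphism. We
write $\Delta$ and $\eps$ for comultiplications and counits, and $M_k=M/\pi M$
for an $R$-module $M$. The truncated exponential is
$$
E(X)=\sum_{i=0}^{p-1}\frac{X^i}{i!}\in\Z_{(p)}[X].
$$

\bigskip

The Kummer sequence of degree $p^2$ can be written in two variables as
\begin{equation}\label{eq:kummer}
1\too\mu_{p^2,K}\too\gmK^2\stackrel{\theta}{\too}\gmK^2\too 1,
\qquad \theta(Z_1,Z_2)=(Z_1^p,\,Z_2^p/Z_1).
\end{equation}
If $K$ contains a primitive $p^2$-th root of unity, the kernel is isomorphic to
$(\Z/p^2\Z)_K$. In that case Green--Matignon \cite{GM} and Sekiguchi--Suwa
\cite{SS} extended \eqref{eq:kummer} to a sequence over $R$ with constant kernel,
whose special fiber is the Artin--Schreier--Witt sequence. Tossici \cite{To1}
proved that every model of $(\Z/p^2\Z)_K$ is the kernel of some extension of
$\theta$, and he classified the models for $p>2$. In \cite[Theorem 3.37]{To2} he
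treated $\mu_{p^2,K}$ for all $R$ and $p$. We give a new proof of his theorem in
this generality.

\begin{thmintro}[\ref{thm:main}]
Every model $G$ of $\mu_{p^2,K}$ is isomorphic to
$$
\clE^{(\mu,\lb;E(aS),1)}=\Sp R[S_1,S_2]\Big/
\Big(\frac{(1+\mu S_1)^p-1}{\mu^p},\
\frac{(E(aS_1)+\lb S_2)^p(1+\mu S_1)^{-1}-1}{\lb^p}\Big)
$$
for some $\mu=\pi^m$, $\lb=\pi^n$ and $a\in R$ such that
$$
0\le n\le m\le\frac{v(p)}{p-1},\qquad a^p\equiv0 \bmod \lb,\qquad
pa-\mu\equiv\frac{p}{\mu^{p-1}}\,a^p \bmod \lb^p .
$$
The integers $m,n$ and the class of $a$ in $R/\lb R$ are unique, and all such
triples occur. Moreover $G$ is the kernel of an isogeny of smooth affine
$R$-group schemes with generic fiber $\theta$.
\end{thmintro}

Here the second quotient is computed modulo the first relation, and the group law
is the one for which $1+\mu S_1$ and $E(aS_1)+\lb S_2$ are characters.

The proofs in \cite{To1,To2} go through the group of extensions of one model of
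$\mu_{p,K}$ by another. They use N\'eron blow-ups, fppf cohomology, the vanishing
of the sheaf $\mathcal{E}xt^1(G,\gm)$, and the Sekiguchi--Suwa theory of Witt
vectors and deformed Artin--Hasse exponentials. Extension theory also underlies
the earlier classification of the corresponding Hopf orders over local fields, by
Greither \cite{Gr}, Byott \cite{By} and Underwood \cite{Un}; see \cite{Ch}. Caruso
\cite[Appendix]{To2} and Koch \cite{Ko} have shorter computations, which start
from the Breuil--Kisin classification of finite flat group schemes. They need $R$
complete of unequal characteristic with perfect residue field, and they describe
the Breuil--Kisin module of a model rather than its equations or its isogeny.

None of these tools is used below. In \S\ref{sec:orders} we view the ring of a
model as a lattice $H$ in $K[x]/(x^{p^r}-1)$. We approximate $x$ as closely as
possible by an element $u$ of $A=H\cap K[x^p]$, and we deduce from Lagrange's
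theorem that $H=A[(x-u)/\lb]$. In \S\ref{sec:p} this gives the models of
$\mu_{p,K}$. In \S\ref{sec:p2} we find that, for $r=2$, the element $u$ is a
truncated exponential. The last condition of the theorem is then the logarithm of
the relation $u^p\equiv x^p \bmod \lb^p$. The congruence which shows this
(Lemma \ref{lem:cong}) also produces the isogeny. The groups $\Ext^1$ and the
special fibers studied in \cite{To1} are not needed, and we do not compute them.

Several ingredients are borrowed. Dividing a coordinate by the largest possible
power of $\pi$ is the idea behind the blow-ups of Waterhouse--Weisfeiler
\cite{WW}. The smooth groups of \S\ref{subsec:isogeny} are those of
Sekiguchi--Suwa \cite{SS}, and the isogenies between them are those of \cite{To1}.
For the constant model, a congruence like that of Lemma \ref{lem:cong} is the
basis of the constructions in \cite{GM} and \cite{SS}. The comparison of
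coefficients which identifies $u$ is classical, and is also made in \cite{To1}.
The simplification comes from Proposition \ref{prop:step}, which replaces the
extension theory, and from the proof of Lemma \ref{lem:cong}, which replaces the
Witt vectors.

\section{Hopf orders of rank $p^r$}\label{sec:orders}

Apart from basic algebra, we use only the following classical fact.

\begin{lagrange}
A finite-dimensional commutative Hopf algebra $C$ over a field is a free module
over any Hopf subalgebra $B$. In particular $\dim B$ divides $\dim C$.
\end{lagrange}

This expresses that a finite group scheme over a field is a torsor over each of
its quotients \cite[III \S3]{DG}. It is proved in the above form, even without
commutativity, in \cite{NZ}.

Let $r\ge1$. We write $K[x]$ for the Hopf algebra of $\mu_{p^r,K}$, so that
$x^{p^r}=1$ and $\Delta x=x\otimes x$. For $j\ge1$ let $[j]$ be the algebra
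endomorphism $x\mapsto x^j$. The counit is $[p^r]$ and the antipode is $[p^r-1]$.
A \emph{Hopf order} is a finite $R$-subalgebra $H\subseteq K[x]$ which spans
$K[x]$ over $K$ and satisfies $\Delta H\subseteq H\otimes H$. The next lemma is
standard (compare \cite[5.2]{Ch}). By its first part, the Hopf orders are exactly
the rings of the models of $\mu_{p^r,K}$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] An $R$-subalgebra $B\subseteq K[x]$ with $\Delta B\subseteq B\otimes B$
is stable under every $[j]$. In particular it is a Hopf algebra over $R$.
\item[(ii)] Two Hopf orders which are isomorphic as Hopf algebras are equal.
\item[(iii)] Every Hopf order $H$ contains $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This follows by induction from
$[j+1]=\mathrm{mult}\circ([j]\otimes\mathrm{id})\circ\Delta$.

(ii) An isomorphism $H\to H'$ extends to a Hopf automorphism of $K[x]$. This sends
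$x$ to a group-like element, so it is some $[j]$. Hence $H'=[j]H\subseteq H$, and
by symmetry $H=H'$.

(iii) The dual $H^*=\Hom_R(H,R)$ is a finite $R$-algebra. Since $x$ is group-like,
evaluation at $x$ is an algebra homomorphism $H^*\to K$. Its values are integral
over $R$, so they lie in $R$. Thus $x\in H^{**}=H$.
\end{proof}

Let $H$ be a Hopf order and put $A=H\cap K[x^p]$. The $R$-module $H/A$ is
torsion-free, hence free. So $A$ is a direct summand of $H$, and $A\otimes A$ is a
direct summand of $H\otimes H$. It follows that
$$
\Delta A\subseteq(H\otimes H)\cap(K[x^p]\otimes K[x^p])=A\otimes A,
$$
so $A$ is a Hopf order in $K[x^p]$. The class of $x$ in $H/A$ is not zero.
Therefore there is a largest integer $n\ge0$ such that $x\in A+\pi^nH$.

\begin{prop}\label{prop:step}
Put $\lb=\pi^n$ and write, in any way, $x=u+\lb t$ with $u\in A$ and $t\in H$.
Then:
\begin{enumerate}
\item[(a)] $\eps(u)\equiv1 \bmod \lb R$ and
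$\Delta u\equiv u\otimes u \bmod \lb(A\otimes A)$;
\item[(b)] $1,t,\dots,t^{p-1}$ is a basis of $H$ over $A$;
\item[(c)] the polynomial $\lb^{-p}\big((u+\lb T)^p-x^p\big)$ lies in $A[T]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $1=\eps(u)+\lb\eps(t)$. From $\Delta x=x\otimes x$ we get
\begin{equation}\label{eq:delta t}
\Delta t=t\otimes u+u\otimes t+\lb\,t\otimes t+\frac{u\otimes u-\Delta u}{\lb}.
\end{equation}
So the last term lies in $H\otimes H$. It also lies in $K[x^p]\otimes K[x^p]$,
hence in $A\otimes A$.

(b) By \eqref{eq:delta t} and Lemma \ref{lem:basic}(i), $A[t]$ is a Hopf algebra.
If $\bar t$ is the image of $t$ in $H_k$, we therefore have Hopf subalgebras
$$
A_k\subseteq A_k[\bar t\,]\subseteq H_k,\qquad
\dim A_k=p^{r-1},\quad \dim H_k=p^r .
$$
The maximality of $n$ means that $\bar t\notin A_k$. So $\dim A_k[\bar t\,]$
exceeds $p^{r-1}$, and by Lagrange's theorem it divides $p^r$. Hence
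$A_k[\bar t\,]=H_k$.

By the same theorem $H_k$ is free of rank $p$ over $A_k$. By Cayley--Hamilton,
$\bar t$ is then a root of a monic polynomial of degree $p$ over $A_k$. Thus
$1,\bar t,\dots,\bar t^{\,p-1}$ span $H_k$ over $A_k$, and Nakayama's lemma gives
$H=\sum_{i<p}At^i$. These powers of $t=(x-u)/\lb$ are linearly independent over
$K[x^p]$, because $1,x,\dots,x^{p-1}$ are.

(c) The polynomial is monic of degree $p$, has coefficients in $K[x^p]$ and
vanishes at $t$. So its lower coefficients are, up to sign, the coordinates of
$t^p\in H$ in the basis (b).
\end{proof}

Note that $u$ may be replaced by any element of $u+\lb A$.

\section{Models of $\mu_{p,K}$}\label{sec:p}

For $\mu\in R\setminus\{0\}$ we set
\begin{equation}\label{eq:P}
P(S)=\frac{(1+\mu S)^p-1}{\mu^p}=S^p+\frac{p}{\mu^{p-1}}L(S),
\qquad
L(S)=\sum_{i=1}^{p-1}\ell_i\,\mu^{i-1}S^i,
\end{equation}
where $\ell_i$ is the integer $\frac1p\binom pi$. In particular $\ell_1=1$. The
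case $r=1$ of Proposition \ref{prop:step} gives the known list of models of
$\mu_{p,K}$ (see \cite[\S2]{WW}). Here we call the generator $y$, so that $y^p=1$.

\begin{prop}\label{prop:p}
Every Hopf order in $K[y]$ has an $R$-basis $1,s,\dots,s^{p-1}$, where
$s=(y-1)/\mu$, $\mu=\pi^m$ and $0\le(p-1)m\le v(p)$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:step}, writing $\mu$ in place of $\lb$. We have $A=R$,
so by (a) we may take $u=1$. Then (b) gives the basis. By (c), $P(S)\in R[S]$, and
the linear coefficient of $P$ is $p/\mu^{p-1}$.
\end{proof}

\section{Models of $\mu_{p^2,K}$}\label{sec:p2}

From now on $r=2$ and $y=x^p$. Given integers $m,n$ and an element $a\in R$, we
write
$$
\mu=\pi^m,\qquad\lb=\pi^n,\qquad\delta=pa-\mu-\frac{p}{\mu^{p-1}}\,a^p,
$$
and we consider the condition
\begin{equation}\tag{$*$}
0\le n\le m,\qquad (p-1)m\le v(p),\qquad a^p\in\lb R .
\end{equation}
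It implies that $\lb^{p-1}$ divides $p$. Hence under $(*)$ we have
\begin{equation}\label{eq:div}
p,\ a^p,\ \mu,\ \delta\in\lb R\qquad\text{and}\qquad p\lb\in\lb^pR .
\end{equation}

\begin{defn}
The triple $(m,n,a)$ is \emph{admissible} if it satisfies $(*)$ and
$\delta\in\lb^pR$.
\end{defn}

Since $p\lb\in\lb^pR$, the classes of $pa$ and $a^p$ modulo $\lb^p$ depend only on
$a$ modulo $\lb$. The same is therefore true of admissibility.

\subsection{The truncated exponential}

We need three congruences between polynomials over $\Z_{(p)}$:
\begin{align}
E(X)E(Y)&\equiv E(X+Y) &&\bmod (X,Y)^p,\label{eq:E1}\\
E(X)^p&\equiv E(pX)\,E(X^p) &&\bmod (pX^p),\label{eq:E2}\\
E\Big(\sum_{i=1}^{p-1}\ell_iX^i\Big)&\equiv 1+X &&\bmod (pX,X^p).\label{eq:E3}
\end{align}
The first holds because $E$ agrees with $\exp$ in degrees less than $p$. The
second holds modulo $X^p$ by the first, and modulo $p$ by Frobenius, and
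$(p)\cap(X^p)=(pX^p)$. For the third, note that
$\ell_i=\frac1i\binom{p-1}{i-1}\equiv(-1)^{i-1}/i \bmod p$. So modulo $pX$ the sum
is the truncation of $\log(1+X)$.

\begin{lem}\label{lem:cong}
Assume $(*)$. Then, in $R[S]$,
$$
E(aS)^p\equiv(1+\mu S)\;E\big(a^pP(S)\big)\;E\big(\delta L(S)\big)\mod\lb^p .
$$
\end{lem}

\begin{proof}
We compute in $R[S]/\lb^pR[S]$. By \eqref{eq:div} we have $pa^p=p\mu=\mu^p=0$ in
this ring. By \eqref{eq:E1}, $E$ turns sums of multiples of $\lb$ into products.
Putting $X=aS$ in \eqref{eq:E2} and $X=\mu S$ in \eqref{eq:E3}, we find
$$
E(aS)^p=E(paS+a^pS^p),\qquad 1+\mu S=E(\mu L).
$$
Since $L\equiv S \bmod\mu$, we have $paS=paL$. So \eqref{eq:P} gives
$$
paS+a^pS^p=paL+a^p\Big(P-\frac{p}{\mu^{p-1}}L\Big)=\mu L+a^pP+\delta L .
$$
The three terms on the right are multiples of $\lb$, and it remains to apply $E$.
\end{proof}

\subsection{Explicit description of the isogenies}\label{subsec:isogeny}

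Suppose first only that $0\le n\le m$ and $a^p\in\lb R$. In the Hopf algebra
$K[Z_1^{\pm1},Z_2^{\pm1}]$ of $\gmK^2$, define $S_1,S_2$ by
\begin{equation}\label{eq:Z}
Z_1=1+\mu S_1,\qquad Z_2=E(aS_1)+\lb S_2,
\end{equation}
and set
$$
D=R[S_1,S_2,Z_1^{-1},Z_2^{-1}],\qquad \clE^{(\mu,\lb;E(aS))}=\Sp D .
$$
This is an open subscheme of $\mathbb{A}^2_R$, hence smooth, and its generic fiber
is $\gmK^2$.

We check that $D$ is a Hopf algebra over $R$. Let $\sigma$ be the antipode. We
have $\eps(S_1)=\eps(S_2)=0$ and
$$
\Delta S_1=S_1\otimes1+1\otimes S_1+\mu S_1\otimes S_1,\qquad
\sigma S_1=-S_1Z_1^{-1}.
$$
Modulo $\lb$ these become $S_1\otimes1+1\otimes S_1$ and $-S_1$. As $a^p\in\lb R$,
it follows from \eqref{eq:E1} that
$$
E(a\,\Delta S_1)\equiv Z_2\otimes Z_2 \bmod\lb(D\otimes D),\qquad
E(a\,\sigma S_1)\equiv Z_2^{-1} \bmod\lb D .
$$
This says that $\Delta S_2\in D\otimes D$ and $\sigma S_2\in D$, as required.

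\begin{prop}\label{prop:isogeny}
Let $(m,n,a)$ be admissible. Then $\theta$ extends to a homomorphism
$$
\clE^{(\mu,\lb;E(aS))}\too\clE^{(\mu^p,\lb^p;E(a^pS))}
$$
which is finite and faithfully flat of degree $p^2$. Its kernel is the group scheme
$\clE^{(\mu,\lb;E(aS),1)}$ of the Introduction. The ring of the kernel is a Hopf
order $H(m,n,a)\subseteq K[x]$ with $R$-basis
\begin{equation}\label{eq:basis}
s^it^j\quad(0\le i,j<p),\qquad\text{where}\quad
s=\frac{y-1}{\mu},\quad t=\frac{x-E(as)}{\lb}.
\end{equation}
\end{prop}

\begin{proof}
The target is defined, since $\lb^p$ divides $\mu^p$ and $(a^p)^p$. Let $D'$ be
its ring, with coordinates $S_i'$ and $Z_i'$. Put
$$
Q=\frac{(E(aS_1)+\lb S_2)^p-(1+\mu S_1)\,E(a^pP(S_1))}{\lb^p}.
$$
As a polynomial in $S_2$, it is monic of degree $p$. Its constant term lies in
$R[S_1]$ by Lemma \ref{lem:cong}, because $\delta\in\lb^pR$. Its other
coefficients lie in $R[S_1]$ because $p\lb\in\lb^pR$. Now
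$$
\theta^*S_1'=P(S_1),\qquad\theta^*S_2'=Z_1^{-1}Q,
$$
and the $\theta^*Z_i'$ are units of $D$. So $\theta^*D'\subseteq D$, and $\theta$
extends to a homomorphism over $R$.

We claim that
$$
D\simeq D'[S_1,S_2]\big/\big(P(S_1)-S_1',\ Q-Z_1S_2'\big),
$$
where on the right $Z_1,Z_2$ denote the polynomials \eqref{eq:Z}. Indeed the two
relations imply $Z_1^p=Z_1'$ and $Z_2^p=Z_1Z_2'$. So inverting $Z_1',Z_2'$ amounts
to inverting $Z_1,Z_2$, and then the relations merely eliminate $S_1'$ and $S_2'$.

The first relation is monic of degree $p$ in $S_1$ and does not involve $S_2$. The
second is monic of degree $p$ in $S_2$. Hence $D$ is free over $D'$ with basis
$S_1^iS_2^j$, $0\le i,j<p$.

The kernel is obtained by setting $S_1'=S_2'=0$, which gives the equations of the
Introduction. Its ring is free over $R$ on the same monomials. It therefore embeds
in its generic fiber $K[x]$, where $Z_1=y$, $Z_2=x$, $S_1=s$ and $S_2=t$.
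\end{proof}

\subsection{Classification of the models}

\begin{prop}\label{prop:all}
Every Hopf order $H\subseteq K[x]$ equals $H(m,n,a)$ for some admissible triple.
\end{prop}

\begin{proof}
By Proposition \ref{prop:p}, $A=H\cap K[y]$ has a basis $1,s,\dots,s^{p-1}$ with
$s=(y-1)/\mu$ and $0\le(p-1)m\le v(p)$. Write $x=u+\lb t$ as in Proposition
\ref{prop:step}.

\emph{Step 1: $n\le m$.} Apply $[p]$ to $x=u+\lb t$. This map agrees with $\eps$
on $K[y]$, and it sends $H$ into $H\cap K[y]=A$ by Lemma \ref{lem:basic}(i). So
$y\equiv\eps(u)\equiv1 \bmod\lb A$. Thus $\mu s\in\lb A$, that is, $n\le m$.

\emph{Step 2: $u$ is an exponential.} By Step 1,
$\Delta s\equiv s\otimes1+1\otimes s \bmod\lb$. Write $u=\sum_{i<p}a_is^i$ with
$a_i\in R$, and put $a=a_1$ and $a_p=0$. By Proposition \ref{prop:step}(a) we have
$a_0\equiv1$ and $\Delta u\equiv u\otimes u$ modulo $\lb$. The coefficients of
$s^i\otimes s$ give
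$$
(i+1)\,a_{i+1}\equiv a\,a_i \mod\lb\qquad(0\le i<p).
$$
Hence $a_i\equiv a^i/i!$ for $i<p$, and the case $i=p-1$ gives $a^p\equiv0$. So
$(*)$ holds, and we may take $u=E(as)$.

\emph{Step 3: $\delta\in\lb^pR$.} The constant term in Proposition
\ref{prop:step}(c) gives $E(as)^p=y$ in $A/\lb^pA$. Put $z=\delta L(s)$. As
$P(s)=0$, Lemma \ref{lem:cong} gives $E(as)^p=y\,E(z)$ in the same ring. Since $y$
is a unit, $E(z)=1$ there. But $z$ is nilpotent modulo $\lb^p$ by \eqref{eq:div},
so $E(z)-1$ is $z$ times a unit. Hence $z\in\lb^pA$. The coefficient of $s$ in $z$
is $\delta$, so $\delta\in\lb^pR$.

Thus $(m,n,a)$ is admissible. By Proposition \ref{prop:step}(b), $H$ has the basis
\eqref{eq:basis}.
\end{proof}

The next statement recovers the criterion of \cite{To1} for the existence of a
model map.

\begin{prop}\label{prop:incl}
For admissible triples, $H(m',n',a')\subseteq H(m,n,a)$ if and only if
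$$
m'\le m,\qquad n'\le n,\qquad a\equiv\pi^{m-m'}a' \bmod\pi^{n'} .
$$
\end{prop}

\begin{proof}
Put $b=\pi^{m-m'}a'$. In the basis \eqref{eq:basis} of $H(m,n,a)$, the generators
of the algebra $H(m',n',a')$ are
$$
s'=\pi^{m-m'}s,\qquad
t'=\pi^{n-n'}t+\sum_{i=1}^{p-1}\frac{a^i-b^i}{i!\,\pi^{n'}}\,s^i .
$$
All the coefficients lie in $R$ exactly under the stated conditions.
\end{proof}

\begin{thm}\label{thm:main}
The map
$$
(m,n,a \bmod\pi^n)\longmapsto\clE^{(\pi^m,\pi^n;E(aS),1)}
$$
is a bijection from the admissible triples to the isomorphism classes of models of
$\mu_{p^2,K}$. The model $G$ attached to $(m,n,a)$ fits in an exact sequence of
fppf sheaves
$$
0\too G\too\clE^{(\mu,\lb;E(aS))}\too\clE^{(\mu^p,\lb^p;E(a^pS))}\too0,
$$
whose last two terms are smooth affine $R$-group schemes and whose generic fiber is
the Kummer sequence \eqref{eq:kummer}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:isogeny}, each admissible triple gives a model and the
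exact sequence. By Proposition \ref{prop:all}, every model arises in this way. By
Lemma \ref{lem:basic}(ii), two triples give isomorphic models if and only if their
Hopf orders are equal. By Proposition \ref{prop:incl}, this means $m=m'$, $n=n'$
and $a\equiv a' \bmod\pi^n$.
\end{proof}

\begin{rem}
Suppose that $K$ has characteristic $0$ and contains a primitive $p^2$-th root of
unity $\zeta$. Then $\mu_{p^2,K}\simeq(\Z/p^2\Z)_K$, and $v(p)=(p-1)v(\lb_{(1)})$
for $\lb_{(1)}=\zeta^p-1$. In the notation of \cite{To1}, admissibility reads
$v(\lb_{(1)})\ge m\ge n\ge0$ and $(a,1)\in\Phi_{\pi^m,\pi^n}$. So Theorem
\ref{thm:main} contains the main theorem of \cite{To1}.
\end{rem}

\end{document}
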